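# A short proof of asymptotic normality for the cross-fitted CUE with many weak moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Wang, Chan and Ye, which asserts asymptotic normality of the continuously updated estimator (CUE) with many weak moments and estimated nuisance parameters. We use neither their lemmas nor the Newey–Windmeijer theorem on which their proof rests. For separable moment functions we prove the theorem as stated. For nonseparable ones, the printed statement omits a bias bound that its proof uses, and we show that it is false without one. We prove it under a weaker form of that bound, which is sharp in order. The hypothesis $m^3/N\to0$ is not needed.

## 1. Known results and what is new

Newey and Windmeijer [NW, Theorem 3] proved asymptotic normality of the CUE under many weak moments, without nuisance parameters. They apply a martingale central limit theorem to the score and find the limit of the Hessian term by term. Ye et al. [Y] allowed first-step estimates in a linear model. Other work, such as [Z, B], treats further particular models.

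The general result is Theorem 2 of Wang, Chan and Ye [WCY]. It allows nonlinear moments, several identification strengths, and cross-fitted nuisance estimates. Its proof passes through fifteen technical lemmas. It compares the gradient and six Hessian terms at the estimated and true nuisance, and then invokes [NW, Theorem 3]. I know of no shorter proof in the literature.

The proof below replaces both the argument of [WCY] and that of [NW]. It makes three simplifications.

1. **The limiting Hessian is read off from a scalar identity.** The noise contributes the constant $m/2$ to the mean of the ideal criterion. This is the familiar explanation of consistency [HP, NW]. Differentiating the identity twice gives the curvature, with no cancellations to track.
2. **The estimated nuisance and the estimated weight are removed together.** We compare values of two criteria. The feasible criterion is never differentiated.
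3. **The score is treated by Lindeberg replacement.** It is an inner product of two uncorrelated sums. For Gaussian data these are independent, so the limit is immediate.

The only non-elementary input is a standard maximal inequality for VC-type classes, used only in the nonseparable case.

**A necessary correction.** The proof in [WCY, Section S7] uses
$$\widehat G(\beta,\hat\eta)-\widehat G(\beta,\eta_0)=o_p(N^{-1/2})\quad\text{uniformly near }\beta_0, \tag{1}$$
where $\widehat G$ is the sample Jacobian. The argument is omitted as similar to the one for the sample moments. That argument needs a second-order bias bound, which is assumed for the moment function but not for its Jacobian.

In the separable case, which includes all three applications in [WCY], the missing bound is automatic. In the nonseparable case, Section 5 gives a counterexample to the printed statement. For that case we add condition (J) below, which is implied by (1).

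## 2. Hypotheses and statement

The observations $O_1,\dots,O_N$ are i.i.d., with a law that may depend on $N$. The moment function $g(\beta,\eta)=g(O;\beta,\eta)\in\mathbb R^m$ satisfies $Eg(\beta_0,\eta_0)=0$. The parameter set $\mathcal B\subset\mathbb R^p$ is compact, and $\mathcal B'\subset\mathcal B$ is a fixed closed ball about $\beta_0$.

An omitted $\eta$ means $\eta_0$, and a subscript $0$ means evaluation at $\beta_0$. The symbol $\partial^r$ denotes any partial derivative of order $r$ in the parameter, and $G$ is the $m\times p$ Jacobian of $g$. Matrix norms are operator norms, and $C$ is a generic constant. We write $\mathbb P_N$ for the sample mean, and $P$ for integration over $O$ with all other arguments fixed. Put
$$X(\beta)=\sqrt N\,\mathbb P_Ng(\beta),\qquad x=EX,\qquad \Omega=Egg^\top,\qquad W=\Omega^{-1}.$$

Split the sample into a fixed number $L$ of equal folds, and compute $\hat\eta_l$ from the data outside fold $l$. For $i$ in fold $l$ let $\hat g_i=g(O_i;\beta,\hat\eta_l)$. Set
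$$\hat X=N^{-1/2}\sum_i\hat g_i,\qquad \hat\Omega=N^{-1}\sum_i\hat g_i\hat g_i^\top,\qquad \hat F=\tfrac12\hat X^\top\hat\Omega^{-1}\hat X .$$
The estimator $\hat\beta$ minimizes $\hat F$ over $\mathcal B$.

Identification strength is described by a matrix $S=S_N$ and a number $\mu=\mu_N$. Write $\theta=S^\top(\beta-\beta_0)/\mu$. The following are the parts of the assumptions of [WCY] that we use. Their numbering is in brackets.

**(C1) Strength [1].** We have $\mu\to\infty$, $m\le C\mu^2$ and $\|S^{-1}\|\le C/\mu$. Also $NS^{-1}(EG_0)^\top W_0(EG_0)S^{-\top}\to H$, with $H$ nonsingular.

**(C2) Identification [2, 3(e)].** Uniformly on $\mathcal B$,
$$\|\theta\|\le C\|x\|/\mu,\qquad \|\theta\|\le C\|X\|/\mu+O_p(1).$$
For each $K$, on the part of $\mathcal B$ where $\|\theta\|\le K$, the maps $x/\mu$ and $X/\mu$ are Lipschitz in $\theta$, with constants $O(1)$ and $O_p(1)$ respectively.

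**(C3) Moments [3(a,b,d), S1(a,b), S2(b)].**

- On $\mathcal B$, $\Omega$ is $C$-Lipschitz with eigenvalues in $[1/C,C]$, and $\sup_\beta E\|g\|^4=o(N)$.
- At $\beta_0$, $E\|\partial g\|^4=o(N)$ and $\|E\,\partial^rg\,\partial^rg^\top\|\le C$ for $r=1,2$.
- On $\mathcal B'$, the matrices $Eg\,\partial g^\top$, $Eg\,\partial^2g^\top$ and $E\,\partial_jg\,\partial_kg^\top$ are $C$-Lipschitz.

**(C4) Smoothness [3, 7, S1(b,c)].** The function $g(\cdot,\eta)$ is continuous on $\mathcal B$ and $C^2$ on $\mathcal B'$, and $\sqrt N\|E\,\partial G_0\,S^{-\top}\|\le C$. Whenever $\bar\beta\to_p\beta_0$,
$$\sqrt N\,\big\|\mathbb P_N[\partial^rG(\bar\beta)-\partial^rG_0]\,S^{-\top}\big\|=o_p(1),\qquad r=0,1.$$

**(C5) First step [4 and 8, or S3].** With probability tending to one, all $\hat\eta_l$ lie in a set $\mathcal T=\mathcal T_N$ containing $\eta_0$. There is $\delta=o(m^{-1/2})$ such that, for $\beta\in\mathcal B$ and $\eta\in\mathcal T$, each entry of
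$$s\mapsto Pg(\beta,\eta_0+s(\eta-\eta_0))$$
is $C^2$ on $[0,1]$, has derivative zero at $0$, and has second derivative bounded by $\delta/\sqrt N$. In addition, one of the following holds.

- *Separable case.* We have $g=\sum_k g^{[k]}(O;\eta)h_k(\beta)$ for a fixed finite family of scalar $C^2$ functions $h_k$. If $f$ is an entry of some $g^{[k]}$, or a product of two such entries, then $\|f(\eta)-f(\eta_0)\|_{L^2}\le\delta$ on $\mathcal T$.
- *General case.* Let $\eta\in\mathcal T$, and let $f$ be an entry of $g$ or $gg^\top$ (on $\mathcal B$), or of $\partial g$ or $g\,\partial g^\top$ (on $\mathcal B'$). The class $\{f(\beta,\eta)\}_\beta$ is of VC type with fixed constants, and its envelope has bounded moments of each order. For some fixed $\epsilon>0$,
$$\max\{N^{-1/2},\ \|f(\beta,\eta)-f(\beta,\eta_0)\|_{L^2}\}\le N^{-\epsilon}\delta .$$
The entries of $\partial^2g$ have square-integrable envelopes on $\mathcal B'$.

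**(C6) Second-moment matrices [6, 9].** The quantity
$$\|(\mathbb P_N-P)A(\beta,\eta_0)\|+\sup_{\eta\in\mathcal T}\|P[A(\beta,\eta)-A(\beta,\eta_0)]\|$$
is $o_p(1)$ uniformly on $\mathcal B$ for $A=gg^\top$. It is $o_p(m^{-1/2})$ uniformly on $\mathcal B'$ for $A=gg^\top$ and $A=g\,\partial g^\top$.

As in the proofs of [WCY], the envelope bounds are uniform and the $h_k$ do not depend on $N$. Their matrix-valued separable form reduces to ours by splitting it into columns.

Let $U$ be the matrix whose columns are the regression residuals
$$U_k=\partial_kg_0-E\,\partial_kg_0-E[\partial_kg_0\,g_0^\top]W_0g_0 .$$
Finally, define the first-step bias
$$b(\beta)=\frac{\sqrt N}{L}\sum_lP[g(\beta,\hat\eta_l)-g(\beta,\eta_0)],$$
and consider the condition
$$\sup_{\mathcal B'}\|\partial b\|=o_p(\mu/\sqrt m). \tag{J}$$

**Theorem.** *Assume (C1)–(C6) and $S^{-1}E[U^\top W_0U]S^{-\top}\to\Lambda$. Then $S^\top(\hat\beta-\beta_0)/\mu\to_p0$. Moreover,*
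$$S^\top(\hat\beta-\beta_0)\rightsquigarrow N(0,\ H^{-1}+H^{-1}\Lambda H^{-1})$$
*in the separable case, and in the general case if either (J) holds or $m\delta\to0$.*

We do not assume $m^3/N\to0$. The fourth moments need only be $o(N)$, where [WCY] require $o(N/m)$.

## 2.1. Two preliminary facts

**Differentiation under expectations.** In the separable case, the span of the $h_k$ is a fixed finite-dimensional space. For suitable finitely many points $\beta_i\in\mathcal B$, the quantity $\max_i|h(\beta_i)|$ is a norm on this space, so it dominates every seminorm. Thus
$$\sup_{\mathcal B'}|\partial^rh|\le C\max_i|h(\beta_i)|\qquad(r\le2,\ h\in\operatorname{span}\{h_k\}). \tag{2}$$
In both cases, therefore, $g,\partial g,\partial^2g$ have square-integrable envelopes on $\mathcal B'$ for each $N$. This justifies every differentiation under an expectation below.

**Regularity of $W$.** By (C3) and the inequality $\|Eyz^\top\|^2\le\|Eyy^\top\|\,\|Ezz^\top\|$, the matrices $\Omega,\partial\Omega,\partial^2\Omega$ are bounded and Lipschitz on $\mathcal B'$, uniformly in $N$. Since $\partial W=-W(\partial\Omega)W$, so are $W,\partial W,\partial^2W$.

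## 3. Two lemmas on inner products

Both lemmas concern $N$ i.i.d. pairs of vectors in $\mathbb R^m$, whose law may depend on $N$.

**Lemma 1.** *Let $Y=N^{-1/2}\sum y_i$ and $V=N^{-1/2}\sum z_i$. If $\|Eyy^\top\|\le C$, $\|Ezz^\top\|\le C$ and $E\|y\|^4\le CN$, then*
$$Y^\top V-E\,Y^\top V=O_p(\sqrt m+\|EY\|+\|EV\|).$$

*Proof.* The terms $(EY)^\top(V-EV)$ and $(EV)^\top(Y-EY)$ have variances at most $C\|EY\|^2$ and $C\|EV\|^2$. So we may assume that $y$ and $z$ are centered.

The off-diagonal part $N^{-1}\sum_{i\ne j}y_i^\top z_j$ then has mean zero and variance at most
$$2E(y_1^\top z_2)^2=2\operatorname{tr}(Eyy^\top Ezz^\top)\le Cm.$$

Split the diagonal part $N^{-1}\sum y_i^\top z_i$ according to whether $\|y_i\|\le\sqrt N$. The first piece has variance at most $E\|z\|^2\le Cm$. The second has $L^1$ norm at most $N^{-1/2}E[\|y\|^2\|z\|]\le C\sqrt m$, by Cauchy–Schwarz. ∎

The next proof uses Lindeberg's replacement method. See [Ch] for its use with nonlinear statistics and [P] for quadratic forms in growing dimension.

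**Lemma 2.** *Let $y,u$ be centered, with $Eyy^\top=I$, $Eyu^\top=0$ and $Euu^\top=\Sigma$. Let $a\in\mathbb R^m$ be nonrandom. Suppose that*
$$\|\Sigma\|\to0,\qquad \|a\|^2+\operatorname{tr}\Sigma\to s^2,\qquad E\|y\|^4+m^2E\|u\|^4=o(N).$$
*Then $Y=N^{-1/2}\sum y_i$ and $V=N^{-1/2}\sum u_i$ satisfy $Y^\top(a+V)\rightsquigarrow N(0,s^2)$.*

*Proof.* Suppose first that $(y,u)$ is Gaussian. Then $Y$ is standard normal and independent of $V$. Given $V$, the statistic is $N(0,\|a+V\|^2)$. The variable $\|a+V\|^2$ has mean tending to $s^2$ and variance $4a^\top\Sigma a+2\operatorname{tr}\Sigma^2\to0$. This proves the Gaussian case.

In general, take independent Gaussian pairs with the same covariance as $(y,u)$. The fourth moments of their norms are at most three times the original ones. For either sample, the diagonal part $N^{-1}\sum y_i^\top u_i$ has mean zero and variance at most $C(E\|y\|^4+E\|u\|^4)/N\to0$. Delete it.

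Now replace the pairs by their Gaussian versions one at a time. At step $i$ the statistic is $T_i+N^{-1/2}D$, where
$$D=y_i^\top(a+V_{-i})+u_i^\top Y_{-i}.$$
Here $Y_{-i},V_{-i}$ are the current sums without pair $i$, and $T_i$ also depends only on the other pairs. Given the other pairs, the first two moments of $D$ are the same for both versions of pair $i$. By Taylor's formula, the step changes the characteristic function at a fixed argument by at most $CN^{-3/2}E|D|^3$, taking the larger of the two versions.

Independent centered vectors satisfy
$$E\Big\|\sum v_j\Big\|^4\le\sum E\|v_j\|^4+3\Big(\sum E\|v_j\|^2\Big)^2,$$
as one sees by expanding. Hence $E\|a+V_{-i}\|^4=O(1)$ and $E\|Y_{-i}\|^4=O(m^2)$. Uniformly in $i$, this gives
$$ED^2\le\|a\|^2+2\operatorname{tr}\Sigma=O(1),\qquad ED^4\le C(E\|y\|^4+m^2E\|u\|^4)=o(N).$$
Thus $E|D|^3\le(ED^2\,ED^4)^{1/2}=o(\sqrt N)$, and the $N$ errors sum to $o(1)$. ∎

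## 4. Proof of the theorem

We compare $\hat F$ with the ideal criterion $F=\frac12X^\top WX$. Since $EXX^\top=\Omega+(1-1/N)xx^\top$,
$$EF=\frac m2+\frac{1-1/N}{2}\,x^\top Wx\qquad\text{for every }\beta. \tag{3}$$
This identity will give both consistency and curvature.

### Step 1. First-step errors

We use the usual cross-fitting decomposition [C+]. We may assume that $\hat\eta_l\in\mathcal T$ always, by resetting it to $\eta_0$ otherwise.

Let $f$ be an entry of $g$ or $gg^\top$ on $\mathcal B$, or of $\partial g$ or $g\,\partial g^\top$ on $\mathcal B'$. Put $f_l=f(\beta,\hat\eta_l)-f(\beta,\eta_0)$, and let $\mathbb P^{(l)}$ be the mean over fold $l$. Estimating $\eta$ changes the sample mean of $f$ by
$$\frac1L\sum_l(\mathbb P^{(l)}-P)f_l+\frac1L\sum_lPf_l. \tag{4}$$
We claim that, uniformly over entries,
$$E\sup_\beta|(\mathbb P^{(l)}-P)f_l|^2\le C\delta^2/N. \tag{5}$$

Condition on the data outside fold $l$. In the separable case, $f_l$ is a linear combination, with bounded coefficients, of boundedly many functions that are free of $\beta$ and have $L^2$ norm at most $\delta$. So (5) is a variance bound.

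In the general case we use the following inequality. Consider a pointwise measurable class with envelope $\Phi$. Suppose that for each finitely supported $Q$ and $0<\varepsilon\le1$, its $L^2(Q)$ covering number at radius $\varepsilon\|\Phi\|_{L^2(Q)}$ is at most $(A/\varepsilon)^v$, where $A\ge e$ and $v\ge1$. This is the meaning of VC type. If $\sup_f\|f\|_{L^2}\le\sigma\le\|\Phi\|_{L^2}$ and $\ell=v\log(A\|\Phi\|_{L^2}/\sigma)$, then for $q\ge2$,
$$\Big\|\sup_f\sqrt n\,|(\mathbb P_n-P)f|\Big\|_{L^2}\le C_q\big(\sigma\sqrt\ell+\ell\, n^{1/q-1/2}\|\Phi\|_{L^q}\big).$$
This is [CCK, Corollary 5.1], with [VW, Theorem 2.14.5] to pass from the first moment to the second.

The class $\{f_l\}_\beta$ is of VC type, with envelope one plus the sum of the two given envelopes. Take $\sigma=\min(N^{-\epsilon}\delta,\|\Phi\|_{L^2})\ge N^{-1/2}$ and $q>1/\epsilon$. The bound is $O(\sigma N^{1/q}\log N)=O(\delta)$, which proves (5).

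Write $\hat X=X+\nu+b$, so that $\nu$ and $b$ are $\sqrt N$ times the two sums in (4) for $g$. By (C5) and Taylor's formula in $s$, every entry of $b$ is at most $\delta/2$ in absolute value. Summing (5) over entries gives
$$\sup_{\mathcal B}(\|\nu\|+\|b\|)+\sup_{\mathcal B'}\|\partial\nu\|=O_p(\sqrt m\,\delta)=o_p(1). \tag{6}$$

Since $\mu/\sqrt m$ is bounded below, (6) shows that (1) implies (J). In the separable case, (2) applied to the entries of $b$ gives $\sup_{\mathcal B'}\|\partial b\|\le C\sqrt m\,\delta\to0$. **So (J) is automatic in the separable case.**

For $gg^\top$ and $g\,\partial g^\top$, (5) makes the first sum in (4) uniformly $O_p(m\delta/\sqrt N)$ in Frobenius norm. This is $o_p(m^{-1/2})$, because $m^2\le CE\|g\|^4=o(N)$. Condition (C6) controls the second sum and the sampling error at $\eta_0$. Thus $\hat\Omega-\Omega$ satisfies the bounds in (7) below. By the product rule, so does $\Delta=\hat\Omega^{-1}-W=-\hat\Omega^{-1}(\hat\Omega-\Omega)W$:
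$$\sup_{\mathcal B}\|\Delta\|=o_p(1),\qquad \sup_{\mathcal B'}(\|\Delta\|+\|\partial\Delta\|)=o_p(m^{-1/2}). \tag{7}$$

**From now on the parameter is $\theta$.** We have $\beta=\beta_0+\mu S^{-\top}\theta$ and $\|\mu S^{-\top}\|\le C$. So all derivative bounds and Lipschitz bounds remain valid, and a fixed ball about $\theta=0$ maps into $\mathcal B'$.

### Step 2. Consistency

We have $\|X_0\|=O_p(\sqrt m)=O_p(\mu)$. By (6) and (7), $\hat F(\hat\theta)\le\hat F(0)=O_p(\mu^2)$, and hence $\|X(\hat\theta)\|=O_p(\mu)$. Condition (C2) gives $\hat\theta=O_p(1)$.

Fix $K$ and restrict to $\|\theta\|\le K$. There $\|x\|=O(\mu)$ and $\|X\|=O_p(\mu)$ uniformly, so (6) and (7) give $\sup|\hat F-F|=o_p(\mu^2)$.

Lemma 1, with $y=g$ and $z=Wg$, gives $F-EF=O_p(\mu)$ along any nonrandom sequence of points. By (C2), (C3) and (3), the functions $F/\mu^2$ and $EF/\mu^2$ have Lipschitz constants $O_p(1)$. Using an $\varepsilon$-net of size bounded in $N$, and then letting $\varepsilon\downarrow0$, we get $\sup|F-EF|=o_p(\mu^2)$.

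On the event $\|\hat\theta\|\le K$, the inequality $\hat F(\hat\theta)\le\hat F(0)$ and (3) now give $\|x(\hat\theta)\|^2=o_p(\mu^2)$. Since $K$ is arbitrary, (C2) yields $\hat\theta\to_p0$.

From Step 1 we used only $\sup\|\hat X-X\|=o_p(\mu)$ and $\sup\|\Delta\|=o_p(1)$. These need only $\delta=o(\min(\mu/\sqrt m,\sqrt N/m))$ and no derivatives in $\beta$. So we have also proved the consistency result [WCY, Theorem 1] under its own hypotheses.

### Step 3. The ideal criterion is locally quadratic

Choose $\rho\to0$ so slowly that $\mu\rho\to\infty$ and $\Pr(\|\hat\theta\|\le\rho)\to1$. All estimates in Steps 3 and 4 are uniform on the ball $\|\theta\|\le\rho$. Put
$$t=\mu\theta=S^\top(\beta-\beta_0),\qquad Z=\nabla F(0)/\mu.$$

By the product rule, each entry of $\nabla^2F$ is a fixed linear combination of terms
$$(\partial^iX)^\top(\partial^jW)(\partial^kX),\qquad i+j+k=2,\quad i\le1.$$

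At $\theta=0$, the vectors $X,\partial X,\partial^2X$ have means of norm $O(\mu)$, by (C1) and (C4). Their covariance matrices are bounded by (C3), so their norms are $O_p(\mu)$. They vary by $o_p(\mu)$ over the ball. For $X$ this follows from (C2). For the derivatives, apply (C4) at a point where the variation is largest.

The middle factors are bounded and Lipschitz. Hence each term varies by $o_p(\mu^2)$ over the ball. At $\theta=0$, each term is within $O_p(\mu)$ of its mean, by Lemma 1 with $y=\partial^ig_0$ and $z=\partial^jW_0\,\partial^kg_0$. Therefore
$$\nabla^2F(\theta)=\nabla^2(EF)(0)+o_p(\mu^2).$$

Now differentiate (3). Because $x(0)=0$, only one term survives:
$$\nabla^2(EF)(0)=(1-1/N)\,x'(0)^\top W_0\,x'(0)=\mu^2(H+o(1)),$$
where $x'(0)=\mu\sqrt N(EG_0)S^{-\top}$. Taylor's formula gives
$$F(\theta)-F(0)=Z^\top t+\tfrac12t^\top Ht+o_p(\|t\|^2). \tag{8}$$

### Step 4. Passing to the feasible criterion

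Let $\omega=1+\|t\|$ and $e=\nu+b$. We have the identity
$$\hat F-F=\tfrac12\hat X^\top\Delta\hat X+e^\top WX+\tfrac12e^\top We .$$
Recall that $\|X_0\|=O_p(\sqrt m)$ and $\|e\|=o_p(1)$, and note that $\sqrt m\,\|\theta\|\le C\omega$. The Lipschitz bounds on $X$ and $W$ give
$$\hat X=X_0+O_p(\omega),\qquad WX=W_0X_0+O_p(\omega).$$
Since $\|\Delta\|=o_p(m^{-1/2})$, it follows that
$$\hat F-F=\tfrac12X_0^\top\Delta X_0+X_0^\top W_0\nu+X_0^\top W_0b+o_p(\omega^2).$$

By the derivative bounds in (6) and (7), the first two terms change by $o_p(\sqrt m\,\|\theta\|)=o_p(\omega)$ between $0$ and $\theta$. Together with (8), this yields
$$\hat F(\theta)-\hat F(0)=Z^\top t+\tfrac12t^\top Ht+R(\theta)+o_p(\omega^2), \tag{9}$$
where
$$R(\theta)=X_0^\top W_0\,[b(\theta)-b(0)].$$

So far we have used only (C1)–(C6). Under (J), $R=o_p(\mu\|\theta\|)=o_p(\omega)$. If instead $m\delta\to0$, then (6) gives $R=O_p(m\delta)=o_p(1)$. In every case of the theorem, $R$ can therefore be dropped.

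### Step 5. The score

Fix $v\in\mathbb R^p$. Put $\dot g=G_0S^{-\top}v$ and $\Gamma=E\dot gg_0^\top$. The derivative of $\Omega$ in the same direction is $\Gamma+\Gamma^\top$. Hence
$$v^\top Z=X_0^\top W_0\big(\sqrt N\,\mathbb P_N\dot g-\Gamma W_0X_0\big),$$
which is the residual form of the score used in [NW]. It is the statistic of Lemma 2 with
$$y=W_0^{1/2}g_0,\qquad a=\sqrt N\,W_0^{1/2}E\dot g,\qquad u=W_0^{1/2}US^{-\top}v .$$

The vector $u$ is the residual from regressing $W_0^{1/2}\dot g$ on a constant and $g_0$. So $Eyu^\top=0$ and
$$\|\Sigma\|\le C\|E\dot g\dot g^\top\|\le C/\mu^2\to0.$$
By (C3), $E\|y\|^4=o(N)$ and $m^2E\|u\|^4=o(m^2N/\mu^4)=o(N)$. Finally, $\|a\|^2\to v^\top Hv$ and $\operatorname{tr}\Sigma\to v^\top\Lambda v$. Lemma 2 and the Cramér–Wold device give
$$Z\rightsquigarrow N(0,H+\Lambda).$$

### Step 6. Completing the square

We finish with the standard argument, as in [NM, Section 7]. Let $t^*=-H^{-1}Z=O_p(1)$ and $d=\mu\hat\theta-t^*$. With probability tending to one, both $\hat\theta$ and $t^*/\mu$ lie in the ball of radius $\rho$. Then (9) gives
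$$0\ge\hat F(\hat\theta)-\hat F(t^*/\mu)=\tfrac12d^\top Hd+o_p(1+\|d\|^2).$$
The matrix $H$ is positive definite, so $d\to_p0$. Thus
$$S^\top(\hat\beta-\beta_0)=-H^{-1}Z+o_p(1)\rightsquigarrow N(0,\ H^{-1}+H^{-1}\Lambda H^{-1}).\qquad∎$$

## 5. The nonseparable statement needs an extra condition

This section is not part of the proof. It shows that (J) cannot be omitted, and that its $o_p$ cannot be weakened to $O_p$.

**Proposition.** *There is a model satisfying all hypotheses of the general case of [WCY, Theorem 2], with $H=1$, $\Lambda=0$ and $\sup\|\partial b\|\le\mu/\sqrt m$, in which*
$$S^\top(\hat\beta-\beta_0)\rightsquigarrow N(-\kappa,1),\qquad \kappa=\frac{2}{5\sqrt\pi}.$$

*Proof.* Take $p=1$, $\mathcal B=[-1,1]$, $\beta_0=0$, $L=2$, $m=\lfloor N^{1/4}\rfloor$ and $S=\mu=\sqrt m$. An observation is $(\xi,\gamma)$, where $\xi\sim N(0,I_m)$ and $\gamma=N^{-1/2}$ almost surely. For $\eta\in\mathbb R^m$, with true value $\eta_0=0$, let
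$$g^{(j)}(\beta,\eta)=\xi_j+\beta\gamma+\eta_j^2\sin(j^{1/4}\beta).$$
Put $\tau=m^{-3/4}N^{-1/2}$, $\mathcal T=\{\eta:\max_j\eta_j^2\le\tau\}$ and $\delta=2m^{-3/4}$. Use the cross-fitted estimates
$$\hat\eta_{l,j}=\sqrt\tau\;\mathbb I\Big\{\sum_{i\notin\text{fold }l}\xi_{ij}>0\Big\}.$$

We check the assumptions as numbered in [WCY], including the parts that our proof did not use. Clearly $m^3/N\to0$.

*Assumptions 1, 2, 3(a,b,d,e), 7, S1, S2(b).* The function $g$ is smooth and $\theta=\beta$. With $\mathbf 1$ the all-ones vector, at $\eta_0$ we have
$$X=X_0+\beta\mathbf 1,\qquad G=N^{-1/2}\mathbf 1,\qquad \Omega=I+\beta^2\mathbf 1\mathbf 1^\top/N,\qquad E\|g\|^4=O(m^2).$$
These formulas give the listed assumptions, with $H=1$ and $U=0$.

*Assumptions 3(c), 6, 9, S2(a).* On $\mathcal T$, the vector $g-\xi$ is nonrandom. Its entries and their first two derivatives are bounded by $2N^{-1/2}$. Consider $gg^\top$, $g\,\partial g^\top$, $g\,\partial^2g^\top$ and $\partial g\,\partial g^\top$. Uniformly in $\beta$, their means change by $O(m/N)$ with $\eta$, and their sampling errors are $O_p(m/\sqrt N)$ in Frobenius norm. Both rates are $o(m^{-1/2})$.

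*Assumptions 4, 5, 8.* The mean $Pg^{(j)}(\beta,s\eta)$ depends on $s$ only through $s^2\eta_j^2\sin(j^{1/4}\beta)$. So global orthogonality holds, and on $\mathcal T$ the second derivative is bounded by $2\tau=\delta/\sqrt N$.

Each function class in these assumptions consists of linear combinations of $1,\xi_j,\xi_k,\xi_j\xi_k$ with bounded coefficients. It is therefore uniformly of VC type, with envelope $C(1+|\xi_j|)(1+|\xi_k|)$.

The rates $a_N$ in these assumptions are the largest $L^2$ changes, between $\eta_0$ and $\eta\in\mathcal T$, of entries of $g$, $\partial g$, $\partial^2g$, $gg^\top$, $g\,\partial g^\top$ and $\partial g\,\partial g^\top$. Each is $O(N^{-1/2})$. Evaluating at $\eta_j^2\equiv\tau$ and $\beta=m^{-1/4}$ shows that each is at least $N^{-2}$ for large $N$. With $\epsilon=1/4$, the required inequality
$$a_N\big(\sqrt{\log(1/a_N)}+N^\epsilon\big)+N^{-1/2+\epsilon}\big(\log(1/a_N)+1\big)\le\delta$$
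holds for large $N$. Indeed, the left side is $O(N^{-1/4}\log N)$, while $\delta\ge2N^{-3/16}$. Also $\delta=o(m^{-1/2})$, as required.

*The limit.* Write $X_{0j}=(A_j+B_j)/\sqrt2$, where $A_j,B_j$ are the standardized fold sums. These are independent standard normals. Let $w_j=\frac12(\mathbb I\{A_j>0\}+\mathbb I\{B_j>0\})$. Then
$$b_j(\beta)=m^{-3/4}w_j\sin(j^{1/4}\beta),\qquad E\,w_jX_{0j}=\frac1{2\sqrt\pi}.$$
In particular, $\|\partial b\|\le1=\mu/\sqrt m$.

Put $\beta=t/\sqrt m$ and use $|\sin z-z|\le z^2$. Uniformly in $t$,
$$R=t\,m^{-5/4}\sum_jj^{1/4}w_jX_{0j}+O\Big(t^2m^{-5/4}\sum_j|X_{0j}|\Big).$$
The coefficient of $t$ has variance $O(1/m)$ and mean tending to $\frac45\cdot\frac1{2\sqrt\pi}=\kappa$. The second term is $O_p(m^{-1/4})t^2$. So $R=\kappa t+o_p(\omega^2)$.

Expansion (9) did not require (J). Step 6 therefore applies with $Z+\kappa$ in place of $Z$, and gives $\sqrt m\,\hat\beta=-Z-\kappa+o_p(1)$, where $Z\rightsquigarrow N(0,1)$. ∎
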